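\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}
\title{CR distributions of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmalz and Slov\'ak showed that a CR distribution of CR dimension $n$ and
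codimension $k=n^2$ has a canonical Cartan connection, determines its
complex structure up to sign and, for $n>2$, is integrable and has a single
fundamental invariant. We extend these results to the codimensions
$k<n^2$. For generic Levi forms, not assumed to be of constant type, a
canonical Cartan connection exists for every $k$. One tensor of homogeneity
one is the only obstruction to flatness for $3\le k\le n^2-3$, the
distribution determines the complex structure exactly when $k(n-1)\ge2n$,
and integrability is automatic when $k(n-2)\ge3n$. For arbitrary Levi forms
the last two properties hold for $k\ge n^2-2n+4$ and $k\ge n^2-2n+6$
respectively, and these bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

The local geometry of Levi non-degenerate real hypersurfaces is governed by
the Cartan connection of Cartan, Tanaka, Chern and Moser, cf.\
\cite{CM,CS}. In higher codimension the Levi form is vector valued and
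usually has moduli, so that the osculating quadric changes from point to
point. Only a few pairs of CR dimension $n$ and codimension $k$ escape this
difficulty. One is $n=k=2$, see \cite{EIS,SS1,CSc}. Another is the free case
$k=n^2$, for which Schmalz and Slov\'ak \cite[Theorem 1, Corollary 3]{SS}
proved four things. There is a canonical Cartan connection, and equivalences
of the bare distributions are CR or conjugate CR. If $n>2$, the complex
structure is automatically integrable, and the only fundamental invariant
has homogeneity one.

Less is known for the other types. Tanaka's theory \cite{Ta} requires a
constant Levi type, while the very general solution of the equivalence
problem by Kim and Zaitsev \cite{KZ} yields complete differential systems
rather than connections. The work closest to ours is due to Mizner \cite{Mi}
for $k=2$ and to Garrity and Mizner \cite{GM} for $k\ge3$. They attach
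affine connections to integrable CR structures with suitably generic Levi
forms. The construction in \cite{GM} rests on invariants of projective
hypersurfaces and, as far as we know, has been established only for $n>k^2$.
The symmetries of the quadrics themselves have been studied extensively, see
the survey \cite{Be} and the recent list of all types admitting symmetries
of weight three \cite{AB}.

In this paper we ask how far the four assertions of \cite{SS} reach in the
whole range $1\le k\le n^2$, $n\ge2$. We assume neither integrability nor a
constant Levi type. For Levi forms in an open dense set, a canonical Cartan
connection exists for all $n$ and $k$. It is one of the known parabolic
connections if $k=1$, $k=n^2$ or $n=k=2$, and it is affine otherwise
(Theorem \ref{thm1}). Among the affine types, a tensor of homogeneity one is
the only fundamental invariant precisely for $3\le k\le n^2-3$ (Theorem
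\ref{thm4}). The distribution determines the complex structure up to sign
precisely for $k(n-1)\ge 2n$, and integrability is automatic for
$k(n-2)\ge3n$, in particular whenever $n\ge8$ and $k\ge4$ (Theorem
\ref{thm3}). With no condition on the Levi form, the sharp bounds for these
two properties are $k\ge n^2-2n+4$ and $k\ge n^2-2n+6$ (Theorem \ref{thm2}).
The one bound which we do not prove to be optimal is $k(n-2)\ge3n$, see
Section \ref{concl}.

We normalize the torsion by orthogonal complements, as in the Cartan--Tanaka
theory. The necessary metric comes from the minimal vectors of Kempf and
Ness \cite{KN}. Preferred metrics on nilpotent Lie algebras of this kind are
familiar from the theory of nilsolitons, cf.\ \cite{Lau}. The results on the
complex structure reduce to the injectivity of two maps known in tensor
geometry as Koszul flattenings \cite{LO}.

\section{The homogeneous models and Cartan connections}

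\subsection{The quadrics $Q_L$}
Let $V$ be a real space of dimension $2n\ge4$ with a complex structure $J$,
and let $E$ be a real space of dimension $k\ge1$. A \emph{Levi form of type
$(n,k)$} is a surjection $L:\La^2V\to E$ with $L(JX,JY)=L(X,Y)$. It makes
$\m=V\oplus E$ a nilpotent Lie algebra. The corresponding group, with the
left invariant structure given by $(V,J)$, is the \emph{quadric} $Q_L\subset
\C^{n+k}$.

Write $V_\C=A\oplus B$ for the eigenspaces of $J$ with eigenvalues $i$ and
$-i$. Then $L$ vanishes on $\La^2A$ and $\La^2B$. Its kernel $I$ in
$A\otimes B$ has dimension $n^2-k$ and is stable under conjugation. The
components of $L$ span a real point of the Grassmannian of $k$-planes in
$A^*\otimes B^*$, and we denote by $\xi$ a real Pl\"ucker vector of this
point. Real points are Zariski dense, so a non-empty Zariski open condition
on the complex Grassmannian holds for an open dense set of Levi forms.

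Let $G_0\subset\GL(V,J)$ be the stabilizer of $\ker L$. It acts on $E$ as
well, and $\g_0\otimes\C$ consists of the pairs $(P,P')\in\gl(A)\oplus
\gl(B)$ preserving $I$. For $\Gamma\in V^*\otimes\gl(V,J)$ and $F\in
\Hom(E,V)$ let $\partial(\Gamma,F)$ be the pair of tensors
\begin{equation}\label{del}
\begin{gathered}
\Gamma_XY-\Gamma_YX+FL(X,Y),\\
L(X,FL(Y,Z))-L(\Gamma_XY,Z)-L(Y,\Gamma_XZ).
\end{gathered}
\end{equation}
The operator $\partial$ is $G_0$-equivariant, and $\g_1=\ker\partial$ is the
first Tanaka prolongation. Given $(\Gamma,F)\in\g_1$ and $x\in A$, let $P_x$
and $P'_x$ be the restrictions of $\Gamma_x$ to $A$ and $B$. They determine
$\Gamma$ by conjugation, and hence $F$. By \eqref{del} we have
$(P_x,P'_x)\in\g_0\otimes\C$ and, for $x,x'\in A$, $y\in B$,
\begin{gather}
P_xx'=P_{x'}x,\qquad P'_xy\ \text{ is a linear function of }L(x,y),
\label{g1a}\\
L(P_xx',y)+L(x',P'_xy)+L(x,P'_{x'}y)=0.\label{g1b}
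\end{gather}

We also need, for $p=1,2$, the maps $\delta_p:\La^pA^*\otimes B\to
\La^{p+1}A^*\otimes E_\C$,
$$
(\delta_pN)(x_0,\dots,x_p)=\sum_i(-1)^iL\bigl(x_i,N(x_0,\dots,\hat x_i,
\dots,x_p)\bigr).
$$
By comparison of dimensions, $\delta_p$ can be injective only if
$k(n-p)\ge(p+1)n$.

\subsection{General facts on balanced metrics}
We call a Hermitian metric $g$ on $V$ \emph{balanced} if it minimizes
$|\xi|_g$ among the Hermitian metrics with the same volume form. Any metric
induces one on $E$ through the isomorphism $L:(\ker L)^\perp\to E$. Put
$\cS=\SL(A)\times\SL(B)$. The next lemma is a variant of the standard
arguments of \cite{KN}.

\begin{lem}\label{lem1}
{\rm(a)} If the orbit $\cS\xi$ is closed, then $L$ has a balanced metric.

{\rm(b)} In any tensor space built from $V$ and $E$, the orthogonal
complement of a $G_0$-invariant subspace is the same for all balanced
metrics.

{\rm(c)} If all members of a smooth family of Levi forms have balanced
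metrics and $\dim G_0$ is constant, then balanced metrics can locally be
chosen smoothly.
\end{lem}

\begin{proof}
(a) The real points of $\cS\xi$ form a closed submanifold in which each
orbit of the real form $\SL(V,J)$ is open. So these orbits are closed, and
the norm attains its minimum on them.

(b) The metrics with the same volume as $g$ are $g_H=g(e^H\cdot,e^H\cdot)$,
with $H$ self-adjoint and trace-free. Splitting $\xi$ into eigenvectors of
$H$ gives
$$
|\xi|^2_{g_{tH}}=\sum_\lambda e^{2t\lambda}|\xi_\lambda|_g^2 .
$$
This has positive second derivative unless $H\xi=0$. Hence critical points
are minima. If $g$ is balanced, then the Hessian at $g$ is $4|H\xi|^2$, and
$g_H$ is balanced if and only if $H\xi=0$. In particular $G_0$, which
contains the scalars, is transitive on balanced metrics.

Let $a\in G_0$ with $|\det a|=1$, and let $a\xi=\chi\xi$. The substitution
$g\mapsto g(a\cdot,a\cdot)$ multiplies $|\xi|_g$ by $|\chi|$. Since this
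function has a positive minimum, $|\chi|=1$. Thus $H\xi=0$ in the polar
decomposition $a=ue^H$, and both factors lie in $G_0$. So $G_0$ is closed
under adjoints. Consequently it preserves $(\ker L)^\perp$ and all the
complements in question, and (b) follows by transitivity.

(c) Fix the volume form, a member of the family and a balanced metric $g$
for it. Choose a submanifold $\Sigma$ of metrics through $g$, complementary
to the orbit of $G_0^1=\{a\in G_0:|\det a|=1\}$. The Hessian is positive
definite on $\Sigma$. For nearby members, the implicit function theorem
gives a smoothly varying critical point of $|\xi|^2$ restricted to $\Sigma$.
The algebras $\g_0$ vary smoothly, so the $G_0^1$-orbits remain transversal
to $\Sigma$. The norm is constant along these orbits by the proof of (b).
Hence our points are critical among all metrics of the given volume, and so
balanced.
\end{proof}

\subsection{Generic Levi forms}
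Recall that $\xi$ is \emph{stable} if $\cS\xi$ is closed and the stabilizer
of $\xi$ in $\cS$ is finite. The stable vectors form a Zariski open set
\cite{MFK}, and an orbit containing a critical point of the norm is closed
\cite{KN}.

Passing to annihilators identifies $\La^k(A^*\otimes B^*)$ equivariantly
with $\La^{n^2-k}(A\otimes B)$. So if $\min(k,n^2-k)$ is $1$ or $2$, then
$L$ is described by a line or a pencil of $n\times n$ matrices. Let
$\Delta(\xi)$ be the determinant of a generator $h$ of the line, or the
discriminant of the binary form $\det(sh_1+th_2)$ for a basis of the pencil.
This is a homogeneous $\cS$-invariant polynomial on the Pl\"ucker cone.

\begin{df}
A Levi form of type $(n,k)$ is \emph{generic} if
\begin{itemize}
\item[(G1)] $\xi$ is stable in case $3\le k\le n^2-3$, and $\Delta(\xi)\ne0$
in case $\min(k,n^2-k)\in\{1,2\}$;
\item[(G2)] $\delta_p$ is injective for those $p\in\{1,2\}$ with
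$k(n-p)\ge(p+1)n$.
\end{itemize}
The type $(n,k)$ is \emph{affine} if $2\le k\le n^2-1$ and $(n,k)\ne(2,2)$.
\end{df}

Both conditions are Zariski open, and Lemmas \ref{lem2} and \ref{lem6} below
show that they can be met. Thus generic Levi forms are open and dense in
every type. For $k=n^2$ every Levi form is generic, by Lemma \ref{lem5}.
The next lemma can also be deduced from known results on generic tensors,
cf.\ \cite{BRV}, but a direct proof is short.

\begin{lem}\label{lem2}
If $3\le k\le n^2-3$, then some $k$-plane in $A^*\otimes B^*$ has a stable
Pl\"ucker vector.
\end{lem}

\begin{proof}
By duality we may assume $k\le n^2/2$. Identify $A^*\otimes B^*$ with the
$n\times n$ matrices. Consider the basis of unitary matrices $m_a=\mathsf
X^{a_1}\mathsf Z^{a_2}$, $a\in\Z_n^2$, where $\mathsf X$ and $\mathsf Z$ are
the shift and clock matrices. They satisfy $m_am_b=\zeta^{\langle
a,b\rangle}m_bm_a$, with $\zeta$ a primitive $n$-th root of unity and
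$\langle a,b\rangle=a_1b_2-a_2b_1$. For $\Omega\subset\Z_n^2$, the span of
the $m_a$, $a\in\Omega$, is invariant under conjugation by every $m_b$.
These conjugations have no invariants in $\mathfrak{sl}_n\oplus
\mathfrak{sl}_n$. So the Pl\"ucker vector is a critical point of the norm,
and its orbit is closed.

The infinitesimal stabilizer of the span is invariant under the same
conjugations. It is therefore spanned by operators $u\mapsto\alpha
m_bu+\beta um_b$ with $b\ne0$. Call $a\in\Omega$ an \emph{exit} for $b$ if
$a+b\notin\Omega$. Every exit imposes $\alpha+\beta\zeta^{\langle
a,b\rangle}=0$. So it suffices to find $\Omega$ with $k$ elements such that
each $b\ne0$ has two exits with different values of $\langle a,b\rangle$.

For $k\ge4$, let $\Omega$ be the union of the rows $\{0,\dots,r_j-1\}\times
\{j\}$, $0\le j<m$, where $2\le m\le n-1$, $2\le r_j\le n$ and $r_0,r_1<n$.
For fixed $m$ this gives all sizes from $2m$ to $mn-2$, so all $k$ with
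$4\le k\le n^2/2$ occur. If $b_2\ne0$, some row $j<m$ is moved to an empty
row, and $(0,j)$, $(1,j)$ are suitable exits. If $b_2=0$, each of the rows
$0$ and $1$ contains an exit, and these are suitable.

For $k=3$ take $\Omega=\{(0,0),(1,0),(0,1)\}$. If $b_1$ or $b_2$ vanishes,
use the last argument for columns or rows. Otherwise $(0,0)$ is an exit, as
is $(1,0)$ unless $b=(-1,1)$, and $(0,1)$ unless $b=(1,-1)$. These two
values of $b$ differ because $n\ge3$.
\end{proof}

\begin{lem}\label{lem3}
Let $L$ be a generic Levi form of affine type. Then $L$ has a balanced
metric, $\dim G_0$ depends only on $(n,k)$, and $\g_1=0$. If $3\le k\le
n^2-3$, then $\g_0=\C\id$.
\end{lem}

\begin{proof}
Let $3\le k\le n^2-3$. The orbit $\cS\xi$ is closed, so Lemma \ref{lem1}(a)
applies. An element of the Lie algebra of $\cS$ preserving $\C\xi$ must
annihilate $\xi$, since otherwise $0$ would be in the closure of the orbit.
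Hence it vanishes, and $\g_0=\C\id$. For an element of $\g_1$, the operators
$P_x$ and $P'_x$ are then scalars. Now \eqref{g1a} gives $P=0$, and
\eqref{g1b} with $x'=x$ gives $P'=0$.

In the other cases, suitable bases $e_a$ of $A$ and $f_a$ of $B$ bring the
line or pencil to the form $\langle 1\rangle$ or $\langle1,\mathsf
D\rangle$, with $\mathsf D$ diagonal with distinct entries. For the line,
$\g_0\otimes\C$ consists of the pairs with $P+P'^{\,t}$ scalar. For the
pencil we have $n\ge3$. Comparison of the off-diagonal entries shows that
$P$ and $P'$ are diagonal, and $P+P'$ is scalar because $\mathsf
D^2\notin\langle1,\mathsf D\rangle$. So $\dim G_0$ is constant, and all
$\cS$-orbits with $\Delta\ne0$ in the Pl\"ucker cone have the same
dimension. The boundary of an orbit consists of smaller orbits with the same
value of $\Delta$. Hence these orbits are closed, and balanced metrics
exist.

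Consider an element of $\g_1$ for a pencil. By \eqref{g1a},
$P_{e_a}=p_aE_{aa}$ and $P'_{e_a}=q_a\id-p_aE_{aa}$, where $E_{aa}$ is a
matrix unit. For $a\ne b$, equation \eqref{g1b} at $(e_a,e_b,f_b)$ reads
$$
q_aL(e_b,f_b)+(q_b-p_b)L(e_a,f_b)=0 .
$$
Here $L(e_b,f_b)$ is not a multiple of $L(e_a,f_b)$. This is clear for
$k=2$, and for $k=n^2-2$ it holds because $I$ contains no tensor of rank
one. Thus all $q_a$ vanish, and \eqref{g1b} at $(e_a,e_a,f_a)$ gives
$p_a=0$.

Finally let $k=n^2-1$. Identify $B$ with $A^*$ so that $I=\C\id_A$. Equation
\eqref{g1b} with $x'=x\ne0$ says
$$
P_xx\otimes y+2x\otimes P'_xy=\mu\id_A
$$
for some $\mu=\mu(x,y)$. If $y(x)=0$, then $(P'_xy)(x)=-y(P_xx)$. Evaluation
at $x$ gives $\mu=-2y(P_xx)$, while the trace gives $n\mu=-y(P_xx)$. Hence
$y(P_xx)=0$, that is, $P_xx\in\C x$. For arbitrary $y$ the left side now has
rank at most one, so it vanishes. Thus $P'_x=-\lambda(x)\id$ and
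$P_xx=2\lambda(x)x$ for a linear form $\lambda$. By \eqref{g1a}, the map
$x\otimes y\mapsto P'_xy$ vanishes on $\id_A$, whence $\lambda=0$.
\end{proof}

\subsection{CR distributions}

\begin{df}
A \emph{CR distribution of type $(n,k)$} on a manifold $M$ of dimension
$2n+k$ is a distribution $D$ of rank $2n$ with a complex structure $J$, such
that $[D,D]=TM$ and the bracket $L:\La^2D\to TM/D$ satisfies
$L(JX,JY)=L(X,Y)$. It is \emph{generic} if $L$ is generic at each point, and
\emph{flat} if it is locally isomorphic to a quadric.
\end{df}

For $k=n^2$ these are the free CR distributions of \cite{SS}. All manifolds
are connected. From now on $E=TM/D$, with projection $q:TM\to E$, and $A$,
$B$ are the eigenbundles of $J$.

\begin{thm}\label{thm1}
For all $n\ge2$ and $1\le k\le n^2$, every generic CR distribution of type
$(n,k)$ carries a canonical Cartan connection. It is parabolic for $k=1$,
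$k=n^2$ and $n=k=2$. For every other type it is given by a linear connection
$\nabla$ on $TM$ which preserves $D$, $J$ and a canonical complement of $D$.
The connection $\nabla$ is invariant under CR and conjugate CR
diffeomorphisms.
\end{thm}

\begin{proof}
The parabolic cases are known: see \cite[Section 4.2]{CS} for $k=1$,
\cite{CSc} for $n=k=2$, and \cite[Theorem 1]{SS} for $k=n^2$. So let the
type be affine.

Choose a splitting $\sigma:E\to TM$, with projection $\pi=\id-\sigma q$ onto
$D$, and a complex linear partial connection $\nabla$ on $D$ in the
directions of $D$. The formula $\nabla_Xw=q[X,\sigma w]$ defines a partial
connection on $E$. We obtain a tensor $\cP=(\tau,\Pi)$ of homogeneity one,
\begin{equation}\label{P}
\tau(X,Y)=\nabla_XY-\nabla_YX-\pi[X,Y],\qquad
\Pi(X,Y,Z)=(\nabla_XL)(Y,Z),
\end{equation}
where $X,Y,Z$ are sections of $D$. If $(\nabla,\sigma)$ is replaced by
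$(\nabla+\Gamma,\sigma+F)$, then $\pi$ changes by $-Fq$ and $\nabla_Xw$ by
$L(X,Fw)$. Hence $\cP$ changes by $\partial(\Gamma,F)$.

By Lemma \ref{lem3} the bundle map $\partial$ is injective. By Lemmas
\ref{lem1} and \ref{lem3}, the complements $(\im\partial)^\perp$ and
$C=(\ker L)^\perp\subset\La^2D$ with respect to balanced metrics are well
defined smooth bundles. So there is exactly one pair $(\nabla,\sigma)$ with
\begin{equation}\label{norm}
\cP\in(\im\partial)^\perp .
\end{equation}

Next, extend the partial connections on $D$ and $E$ to connections, the
first one complex linear. Two extensions differ by a term $\Theta\circ q$
with $\Theta$ endomorphism valued, and their curvatures $R(X,Y)$, $X,Y\in
D$, differ by $-\Theta_{L(X,Y)}$. Since $L:C\to E$ is an isomorphism, there
is on each of the two bundles exactly one extension with
\begin{equation}\label{norm2}
R|_C=0 .
\end{equation}
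Their sum is the required connection on $TM=D\oplus\sigma E$. Together with
the soldering form, it is a Cartan connection of affine type on the bundle
of adapted frames, whose structure group is $\GL(n,\C)\times\GL(k,\R)$.
Conditions \eqref{norm} and \eqref{norm2} are natural and do not change when
$J$ is replaced by $-J$. This gives the invariance.
\end{proof}

\begin{cor}
Let $k\le n^2$. For an open dense set of $2$-jets, real submanifolds of
codimension $k$ in $\C^{n+k}$ carry a canonical Cartan connection near the
base point. For generic CR distributions of affine type, an automorphism is
determined by its $1$-jet at one point. If $3\le k\le n^2-3$, the
automorphism group has dimension at most $\dim M+2$.
\end{cor}

\begin{proof}
The Levi form of a submanifold at a point can be prescribed freely by its
$2$-jet. Automorphisms preserve $\nabla$ and $\sigma$, so each isotropy
group embeds in $G_0$, and Lemma \ref{lem3} applies.
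\end{proof}

\section{The complex structure of CR distributions}

We say that $D$ \emph{determines} $J$ if every local diffeomorphism from a
connected open subset of $M$ to another CR distribution, mapping $D$ onto
the given distribution, is CR or conjugate CR. Some rank condition is needed
here, since a map onto a curve tangent to $D$ respects the distributions.
Pulling back the second structure, we see that it suffices to have the
following at each point: $\pm J$ are the only complex structures $J'$ with
$L(J'X,J'Y)=L(X,Y)$. Notice that such a $J'$ annihilates $L$, and so
preserves $\ker L$.

\subsection{Two algebraic obstructions}

\begin{lem}\label{lem4}
{\rm(a)} If $\delta_1$ is injective, then every real endomorphism of $V$
preserving $\ker L$ is complex linear. If it is not, then $D$ does not
determine $J$ on $Q_L$.

{\rm(b)} If $\delta_2$ is injective at each point of a CR distribution, then
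$J$ is integrable.
\end{lem}

\begin{proof}
(a) Let $S$ preserve $\ker L$, and let $\varphi:A\to B$ come from its
anti-linear part. For $x,x'\in A$ we have
$0=L(Sx,x')+L(x,Sx')=\delta_1\varphi(x,x')$. Conversely, if
$0\ne\varphi\in\ker\delta_1$, then $S=\varphi+\bar\varphi$ annihilates $L$.
The automorphisms $(e^{tS},\id_E)$ of $\m$ preserve $D$ on $Q_L$, and they
are neither CR nor conjugate CR for small $t\ne0$.

(b) The bracket of two sections of $A$ lies in $A\oplus B$. Its
$B$-component $N$ is the Nijenhuis tensor. As $L$ vanishes on $\La^2A$, we
have $q[x,[x',x'']]=L(x,N(x',x''))$ for sections of $A$. So the Jacobi
identity gives $\delta_2N=0$.
\end{proof}

\subsection{Arbitrary Levi forms}
The following estimate plays a subspace of $I$ against its conjugate. A
count of a similar kind is used in \cite{AB} for a different question.

\begin{lem}\label{lem5}
If $\delta_p$ is not injective, then $n^2-k\ge2(n-p)-1$.
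\end{lem}

\begin{proof}
Let $0\ne N\in\ker\delta_p$. Then $I$ contains all the tensors
$$
Z(x_0,\dots,x_p)=\sum_i(-1)^ix_i\otimes N(x_0,\dots,\hat x_i,\dots,x_p).
$$
Suppose first that the values of $N$ span a line $\C f$. Choose a basis of
$A$ with $N(e_1,\dots,e_p)=f$. The $n-p$ tensors $Z(e_b,e_1,\dots,e_p)$,
$b>p$, are independent and lie in $A\otimes f$. Their conjugates lie in
$\bar f\otimes B$, and these two spaces meet in a line. Hence $\dim
I\ge2(n-p)-1$.

Otherwise there is a basis for which $N(e_1,\dots,e_{p-1},e_p)$ and
$N(e_1,\dots,e_{p-1},e_{p+1})$ are independent. This is clear for $p=1$. For
$p=2$, if every $N(x,\cdot)$ had rank at most one, then $N(x,y)$, $N(x,y')$
and $N(x',y')$ would be proportional for general $x,x',y,y'\in A$, and we
would be in the first case. The $2(n-p-1)$ tensors
$Z(e_b,e_1,\dots,e_{p-1},e_c)$, with $b>p+1$ and $c\in\{p,p+1\}$, are
independent modulo $\langle e_1,\dots,e_{p+1}\rangle\otimes B$. This
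subspace contains $Z(e_1,\dots,e_{p+1})\ne0$, and the bound follows again.
\end{proof}

\begin{thm}\label{thm2}
Let $n\ge2$ and $1\le k\le n^2$.

{\rm(a)} $D$ determines $J$ for all CR distributions of type $(n,k)$ if and
only if $k\ge n^2-2n+4$.

{\rm(b)} For $n\ge3$, all CR distributions of type $(n,k)$ are integrable if
and only if $k\ge n^2-2n+6$.
\end{thm}

\begin{proof}
Sufficiency in (b) follows from Lemmas \ref{lem4} and \ref{lem5}. In (a),
the same lemmas show that a second compatible structure $J'$ commutes with
$J$. So $V=V_+\oplus V_-$ with $J'=\pm J$ on $V_\pm$, and compatibility
gives $L(V_+,V_-)=0$. If both summands were non-zero, we would have
$k\le(n-1)^2+1$. Hence $J'=\pm J$.

For the converses, take an almost complex structure on $\R^{2n}$ and
pointwise independent real $(1,1)$-forms $\omega_j=d\alpha_j$, $1\le j\le
k$. On $\R^{2n}\times\R^k$ the equations $du_j=\alpha_j$ define a CR
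distribution with $L=(\omega_j)$. It is integrable if and only if the almost
complex structure is.

For (a) use $\C^n$ and $\theta^a=dz_a$. The real and imaginary parts of
$\theta^a\wedge\bar\theta^b$, $a,b\ge2$, and of
$\theta^1\wedge\bar\theta^n$ span a space of dimension $n^2-2n+3$. All these
forms are invariant under the shear $z_1\mapsto z_1+\bar z_n$. For any $k$
independent ones, the shear lifts to a diffeomorphism which preserves $D$
and is neither CR nor conjugate CR.

For (b) use the $(1,0)$-coframe $\theta^1=dz_1+\bar z_{n-1}d\bar z_n$,
$\theta^a=dz_a$ for $a\ge2$. It is not integrable, since
$d\theta^1=\bar\theta^{n-1}\wedge\bar\theta^n$. The forms
$\theta^a\wedge\bar\theta^b$, $a,b\ge2$, $\theta^1\wedge\bar\theta^{n-1}$
and $\theta^1\wedge\bar\theta^n$ are closed. Their real and imaginary parts
span a space of dimension $n^2-2n+5$, and we take any $k$ independent ones.
In both examples $\omega_1$ may be chosen non-degenerate.
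\end{proof}

\subsection{The generic case}
The numerical condition for the injectivity of $\delta_p$ turns out to be
sufficient. Some square cases of the next lemma, such as $p=2$, $n=k=5$, are
known from work on border rank, cf.\ \cite{La}.

\begin{lem}\label{lem6}
Let $p\in\{1,2\}$ and $k\le n^2$. If $k(n-p)\ge(p+1)n$, then $\delta_p$ is
injective for an open dense set of Levi forms of type $(n,k)$.
\end{lem}

\begin{proof}
Put $U=A^*$ and view $L$ as $k$ maps $h_j:B\to U$, so that
$\delta_p(\omega\otimes f)=(h_j(f)\wedge\omega)_j$. It is enough to find one
complex example, and further components $h_j$ do not spoil injectivity.
Lemma \ref{lem5} settles $(p,n,k)=(1,2,4)$ and $(2,3,9)$. There remain
$p=1$ with $k=3$, $n\ge3$, and $p=2$ with
$$
k=6,\ n=4;\qquad k=5,\ n\ge5;\qquad k=4,\ n\ge8 .
$$
Fix bases $u_a$ of $U$ and $f_a$ of $B$, indexed by $\Z_n$, and distinct
numbers $t_a$. Let $N=\sum\omega_a\otimes f_a$ be in the kernel.

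For $p=1$ let $h_1,h_2,h_3$ send $f_a$ to $u_a$, $t_au_a$, $u_{a+1}$. The
first two components give $\omega_a=c_au_a$, and the third gives $c_a=0$.

For $p=2$ we always take $h_j(f_a)=t_a^{j-1}u_a$ for $j=1,2,3$. The
coefficients of $u_a\wedge u_b\wedge u_c$ in these three components form a
Vandermonde system. So they map onto $\La^3U\otimes\C^3$, and their kernel
is given by $\omega_a=u_a\wedge x_a$, where $x_a=\sum_{d\ne0}x_{a,d}
u_{a+d}$. A further component $f_a\mapsto y_a$ imposes
\begin{equation}\label{xy}
\sum_au_a\wedge y_a\wedge x_a=0 .
\end{equation}

\emph{The cases $k=5$ and $k=6$.} The choice $y_a=u_{a+1}$ gives $x_{a,d}=0$
for $3\le d\le n-2$, and $x_{a,2}=-x_{a+1,-1}$. Next take $y_a=c_au_{a+2}$
with distinct non-zero $c_a$. The remaining terms of \eqref{xy} belong to
the triples $\{a,a+1,a+2\}$ and $\{a-1,a,a+2\}$. For $n\ge5$ all these
triples are distinct, so $x_{a,\pm1}=0$ and $N=0$. For $n=4$ we get
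$c_ax_{a,1}=c_{a+2}x_{a+2,-1}$ instead. Then a sixth component $y_a=u_{a-1}$
gives $x_{a,1}=-x_{a+1,2}=x_{a+2,-1}$, and again $N=0$.

\emph{The case $k=4$, $n\ge8$.} We first claim that, for general
three-dimensional subspaces $U_1,U_2\subset U$ and general decomposable
bivectors $\ell_5,\dots,\ell_n$, the sum
\begin{equation}\label{sum}
\La^2U_1\wedge U+\La^2U_2\wedge U+\sum_{a\ge5}\ell_a\wedge U
\end{equation}
is direct. Its dimension is then $2(3n-8)+(n-4)(n-2)=n^2-8$.

For $n=8$ write $U=U_1\oplus U_2\oplus\langle r_1,r_2\rangle$, with bases
$p_s$ of $U_1$ and $p'_s$ of $U_2$. Take the bivectors $r_1\wedge r_2$ and
$(r_1+p'_s)\wedge(r_2+p_s)$, $s=1,2,3$. Modulo the first three summands,
$\La^3U$ is spanned by the $r_i\wedge U_1\wedge U_2$. Multiplying the last
three bivectors by $U_1$ and by $U_2$ yields $r_2\wedge U_1\wedge U_2$ and
$r_1\wedge U_1\wedge U_2$ respectively. So \eqref{sum} is all of $\La^3U$,
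which has dimension $56$, and the sum is direct.

To pass from $U$ to $U\oplus\C u$, add the bivector $u\wedge y$, where $y\in
U$ lies outside $U_1$, $U_2$ and the planes of the $\ell_a$. A new relation
would have the form $\sum w_i=y\wedge z$, with the $w_i$ in $\La^2U_1$,
$\La^2U_2$ and the lines $\C\ell_a$. Multiplying by $y$ and using directness
for $U$, we get $w_i\wedge y=0$, so $w_i=0$. The claim follows by induction.

It follows that $\sum_{a=1}^n\ell_a\wedge U$ is direct for $n$ general
decomposable bivectors. Indeed, for $u\notin U_1$ the space $p_1\wedge
p_2\wedge U\oplus(p_2+\varepsilon u)\wedge p_3\wedge U$ tends, as
$\varepsilon\to0$, to
$$
(p_1\wedge p_2\wedge U+p_2\wedge p_3\wedge U)\oplus\C\,u\wedge p_1\wedge p_3
\subset\La^2U_1\wedge U .
$$
The same holds for $U_2$, and directness is an open condition.

Now take $h_4(f_a)=y_a$ with general $t_a$, $y_a$, and put $\ell_a=u_a\wedge
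y_a$. By \eqref{xy}, the kernel of $\delta_2$ has the basis $\ell_a\otimes
f_a$, so its rank is $3\binom n3+n^2-2n$. We remove this kernel by a
perturbation. Put $W_a=(\ell_a\wedge U)\otimes\C^4$ and
$W=\im\delta_2+\sum W_a$.

To estimate $\dim W$, specialize to $y_1=u_2$, $y_3=u_4$, with the other
$y_a$ general. The space $W$ maps onto the first three components. Its
intersection with the fourth component contains all $\ell_a\wedge U$. It
also contains $u_1\wedge y_2\wedge U$, because the first three components of
$\delta_2((u_1\wedge z)\otimes f_2)$ lie in $u_1\wedge u_2\wedge
U=\ell_1\wedge U$. Likewise it contains $u_3\wedge y_4\wedge U$. So it
contains \eqref{sum} with $U_1=\langle u_1,u_2,y_2\rangle$ and $U_2=\langle
u_3,u_4,y_4\rangle$. Hence $\dim W\ge3\binom n3+n^2-8$, and by
semicontinuity this holds for general parameters too.

For general parameters, the dimension of the image of
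$\sum_{a\in\Omega}W_a$ in the cokernel of $\delta_2$ depends only on
$s=|\Omega|$, by the symmetry of the construction. Call it $r(s)$. The
dimension of a sum of subspaces is submodular, so $r$ is concave. We have
$r(0)=0$ and have just shown $r(n)\ge2n-8\ge n$. Therefore $r(s)\ge s$ for
all $s$. By Rado's theorem \cite{Ra}, a family of subspaces has independent
representatives if any $s$ of them span at least $s$ dimensions. So there
are $z_{aj}\in U$ for which the $n$ vectors $(z_{aj}\wedge\ell_a)_j$ are
independent modulo $\im\delta_2$. Replace $h_j(f_a)$ by
$h_j(f_a)+\varepsilon z_{aj}$. The derivative of $\delta_2$ in $\varepsilon$
maps the kernel injectively to the cokernel. Hence the perturbed map is
injective for small $\varepsilon\ne0$.
\end{proof}

\begin{thm}\label{thm3}
Let $M$ carry a generic CR distribution of type $(n,k)$.

{\rm(a)} If $k(n-1)\ge2n$, that is, if $n,k\ge3$ or $(n,k)=(2,4)$, then $D$
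determines $J$. For all other types, $D$ does not determine $J$ on any
quadric.

{\rm(b)} If $k(n-2)\ge3n$, then $J$ is integrable.
\end{thm}

\begin{proof}
If $3\le k\le n^2-3$, a second compatible structure $J'$ lies in
$\g_0=\C\id$ by Lemmas \ref{lem4} and \ref{lem3}, so $J'=\pm J$. The other
types with $k(n-1)\ge2n$ are covered by Theorem \ref{thm2}. If $k(n-1)<2n$,
then $\delta_1$ is never injective and Lemma \ref{lem4}(a) applies. Part (b)
is Lemma \ref{lem4}(b) together with (G2).
\end{proof}

\section{The fundamental invariant of generic CR distributions}

Let $M$ be generic of affine type, with the connection $\nabla$ of Theorem
\ref{thm1}, torsion $T$ and curvature $R$. We identify $E$ with $\sigma E$,
and we write $X,Y,Z$ for vectors in $D$ and $w,w'$ for vectors in $E$. From
now on $\cP$ is the normalized tensor \eqref{P}. On a quadric, the
connection making the left invariant fields parallel has $\cP=0$ and $R=0$,
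so it is the canonical one. Thus $\cP$ is an obstruction to flatness.

\subsection{Structure equations for vanishing $\cP$}
Assume $\cP\equiv0$. Then $\nabla_XL=0$, and so
$R(X,Y)L=-\nabla_{L(X,Y)}L$. By \eqref{norm2} this gives $\nabla L=0$. In
particular $R$ takes values in $\g_0$. By \eqref{P} and the definition of
$\nabla_Xw$,
$$
T(X,Y)=-L(X,Y),\qquad S_wX:=T(w,X)\in D .
$$
We use the first Bianchi identity \cite[Chapter III, Theorem 5.3]{KoN},
$$
\sum_{\rm cycl}R(v_1,v_2)v_3=\sum_{\rm cycl}\bigl(T(T(v_1,v_2),v_3)
+(\nabla_{v_1}T)(v_2,v_3)\bigr).
$$
On $(X,Y,Z)$, and in the $E$-component on $(X,Y,w)$, it reads
\begin{gather}
\sum_{\rm cycl}\bigl(R(X,Y)+S_{L(X,Y)}\bigr)Z=0,\label{B1}\\
R(X,Y)w+L(S_wX,Y)+L(X,S_wY)=T^E(w,L(X,Y)),\label{B2}
\end{gather}
where $T^E$ is the $E$-component of $T$.

If moreover $R=0$ and $T(E,\cdot)=0$, then local parallel frames satisfy the
bracket relations of $\m$, and $J$ is constant in them. In this case $M$ is
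flat.

\subsection{The higher homogeneities}
Now let $3\le k\le n^2-3$, and still $\cP\equiv0$. By Lemma \ref{lem3}, $R$
acts as $a\id+bJ$ on $D$ and as $2a\id$ on $E$, for real $2$-forms $a$ and
$b$. Put
$$
t(X,Y)=\tr\bigl(Z\mapsto S_{L(Y,Z)}X+S_{L(Z,X)}Y\bigr).
$$
The trace of \eqref{B1} over $Z$ is
$$
(2n-2)a(X,Y)-b(JX,Y)-b(X,JY)+\tr S_{L(X,Y)}+t(X,Y)=0 .
$$
Since the trace of a composition does not depend on the order of the
factors, the trace of \eqref{B2} over $w$ is
$$
2k\,a(X,Y)-t(X,Y)=\tr\bigl(w\mapsto T^E(w,L(X,Y))\bigr).
$$
Adding the two, we obtain
\begin{equation}\label{trace}
(2n+2k-2)\,a(X,Y)-b(JX,Y)-b(X,JY)=\lambda(L(X,Y))
\end{equation}
for some linear form $\lambda$ on $E$.

On $A\otimes B$ the terms with $b$ cancel, so $a$ vanishes on $I$. On
$\La^2A$, equation \eqref{trace} reads $(2n+2k-2)a=2ib$, whereas \eqref{B1}
for three independent vectors in $A$ gives $a+ib=0$. Hence $a$ vanishes on
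$\La^2A$, and by conjugation on $\La^2B$. So it vanishes on all of $\ker L$.

Now \eqref{B2} shows that each $S_w$ preserves $\ker L$. By (G2) and Lemmas
\ref{lem4} and \ref{lem3}, $S_w$ is a complex scalar. Choose $Z$ outside the
complex span of $X$ and $Y$ in \eqref{B1}, which is possible as $n\ge3$. We
get $R(X,Y)+S_{L(X,Y)}=0$ on $D$. Restriction to $C$ and \eqref{norm2} give
$S=0$. Then $R(X,Y)=0$, and $T^E(w,w')=0$ by \eqref{B2}.

The $D$-component of the Bianchi identity on $(X,Y,w)$ has become
\begin{equation}\label{B3}
R(w,X)Y-R(w,Y)X=T(w,L(X,Y)).
\end{equation}
For $x\in A$, the operator $R(w,x)$ acts by scalars $\alpha(w,x)$ on $A$ and
$\beta(w,x)$ on $B$. Two independent arguments from $A$ in \eqref{B3} give
$\alpha=0$. For $x\in A$ and $y\in B$, the $B$-component of $T(w,L(x,y))$ is
$\beta(w,x)y$. Since $T$ is skew,
$$
\beta(L(x',y'),x)\,y=-\beta(L(x,y),x')\,y' ,
$$
and independent $y$, $y'$ give $\beta=0$. Thus $R(w,X)=0$, and $T(w,w')=0$
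by \eqref{B3}. Finally, the Bianchi identity on $(w,w',X)$ gives
$R(w,w')X=0$. So $R=0$ and $M$ is flat.

This proves the first part of the following result.

\begin{thm}\label{thm4}
If $3\le k\le n^2-3$, then $\cP$ is the only fundamental invariant of
generic CR distributions of type $(n,k)$: such a distribution is flat if and
only if $\cP$ vanishes identically.

For the remaining affine types, $k\in\{2,n^2-2,n^2-1\}$, a generic CR
distribution is flat if and only if $\cP$, $T(E,\cdot)$ and $R$ vanish. In
each of these types there is a non-flat generic example with $\cP\equiv0$.
\end{thm}

\begin{proof}
Only the examples are left. Let $G/K$ be the Hermitian symmetric space $\C
P^n$ with $G=\SU(n+1)$ if $k\ge n^2-2$, or $(\C P^1)^n$ with $G=\SU(2)^n$ if
$k=2$. Let $\g=\mathfrak k\oplus V$ be the symmetric decomposition. Choose a
subtorus $H$ of the diagonal torus with $\dim K/H=k$. Then $V$ defines an
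invariant CR distribution of type $(n,k)$ on $M=G/H$, and $L$ is the bracket
$\La^2V\to\mathfrak k/\mathfrak h$. The corresponding line or pencil
consists of diagonal matrices. Since the rational subspaces $\mathfrak h$
are dense, we can arrange $\Delta\ne0$. Condition (G2) is void or follows
from Lemma \ref{lem5}, so $M$ is generic.

The symmetry of $G/K$ induces an automorphism of $M$ which fixes the origin
and acts there as $-1$ on $D$ and as $+1$ on $E$. It changes the sign of
$\cP$ at the origin, so $\cP\equiv0$ by homogeneity. By Theorem \ref{thm1},
the local infinitesimal automorphisms of $Q_L$ form the algebra
$\m\rtimes\g_0$. If $M$ were flat, the semisimple algebra $\g$ would
therefore embed in $\g_0$. But $\g_0$ is abelian for a pencil, and for
$k=n^2-1$ its dimension $n^2+1$ is less than $\dim\SU(n+1)$.
\end{proof}

\begin{rem}
The invariant is easily computed for a submanifold $\operatorname{Im}
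w=\Phi(z,\bar z)$. Use the vertical splitting and the partial connection for
which the lifts of the coordinate fields are parallel. Then $\tau=0$, and
$\Pi$ is given, up to a constant, by the third derivatives $\Phi_{zz\bar
z}\in S^2A^*\otimes B^*\otimes E_\C$ and their conjugates. So $\cP$ vanishes
at a point exactly if $\Phi_{zz\bar z}$ equals the left side of \eqref{g1b}
for some $P$, $P'$ satisfying \eqref{g1a}. Such tensors form a space of
dimension at most $n\binom{n+1}2+nk$, which is less than $kn\binom{n+1}2$
for $k\ge2$. Hence $\cP\ne0$ for general $\Phi$.
\end{rem}

\subsection{Concluding remarks and open questions}\label{concl}
Some condition on the Levi form is needed for a linear connection in Theorem
\ref{thm1}. The product of a hyperquadric with another quadric has
non-trivial local automorphisms with trivial $1$-jet at a point, so it has
no invariant linear connection. Our construction uses only the first three
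properties in Lemma \ref{lem3}, and it applies wherever they hold.

The inequality in Theorem \ref{thm3}(b) describes the exact range in which
the Jacobi identity alone forces the Nijenhuis tensor to vanish. Outside
this range $\ker\delta_2\ne0$ for every Levi form, but we do not know for
which types a non-zero element of the kernel is realized by a generic CR
distribution. Higher order obstructions might enlarge the range.

For $n=3$ the bound $k\ge9$ cannot be lowered, as the compact group $G_2$
shows. Its Lie algebra is $\mathfrak{su}(3)\oplus\C^3$, and the second
summand defines a left invariant CR distribution of type $(3,8)$. Here $I$
is spanned by the identity matrix, so the Levi form is generic. The bracket
of two vectors in $A$ is a non-zero multiple of their cross product, which
lies in $B$. Hence this distribution is not integrable.

\end{document}
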